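\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\renewcommand{\a}{\alpha}
\newcommand{\Aa}{\mathfrak A}
\newcommand{\Bb}{\mathfrak B}
\newcommand{\Cc}{\mathfrak C}
\newcommand{\Mm}{\mathfrak M}
\newcommand{\Qq}{\mathfrak Q}
\newcommand{\Ss}{\mathfrak S}
\newcommand{\Df}{\mathfrak{Def}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\Cs}{\mathsf{Cs}}
\newcommand{\iCs}{\mathbf{I}\,{}_\infty\mathsf{Cs}}
\newcommand{\Lf}{\mathsf{Lf}}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\M}{\mathsf M}
\newcommand{\Pf}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill\mbox{$\Box$}\bigskip}

\begin{document}

\title{Where the many varieties of cylindric algebras are}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

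\begin{abstract}
Andr\'eka and N\'emeti proved that, for infinite $\a$, there are
$2^{|\a|}$ varieties of representable $\a$-dimensional cylindric
algebras. For each of these varieties we determine how many of them
have the same locally finite dimensional members. The number is $1$
if the variety contains all or none of the set algebras with infinite
base, and it is $2^{|\a|}$ in every other case, even up to renaming
the indices. This is an analogue of Blok's dichotomy in modal logic.
We also show that the concept algebra of a single model, such as any
infinite linear order or group, can generate a variety with
$2^{|\a|}$ subvarieties. On the other hand, the rational order with
infinitely many isolated points added yields exactly three
subvarieties. This answers a question of Andr\'eka and N\'emeti about
inductive algebras.
\end{abstract}

\section{Introduction}

The definable relations of a model form a cylindric algebra, its
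concept algebra, and an equation true in this algebra is a first order
formula schema true in the model. Thus the subvarieties of the class
$\RCA_\a$ of representable cylindric algebras correspond to theories
consisting of schemata in $\a$ variables. Ordinary models, whose
relations have finite rank, give algebras in the class $\Lf_\a$ of
locally finite dimensional algebras. Throughout, $\a$ is an infinite
ordinal.

Henkin, Monk and Tarski showed that $\RCA_\a$ has at least continuum
many subvarieties and asked whether it has $2^{|\a|}$, the largest
conceivable number \cite[4.1.24, Problem 4.2]{HMTII}. Andr\'eka and
N\'emeti \cite[Thm.2.1]{AN} proved that it does, and that so does the
variety $\iCs_\a$ of set algebras with infinite base. They also proved
that only continuum many subvarieties are generated by members of
$\Lf_\a$. Their number cannot be increased. We strengthen their
theorem by locating the many varieties in the lattice.

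Call the number of subvarieties of $\RCA_\a$ that have the same
$\Lf_\a$-members as $\V$ the \emph{degree} of $\V$. It counts the
schema theories that ordinary models cannot tell apart from that of
$\V$. The notion is modelled on Fine's degree of incompleteness of a
modal logic \cite{Fine}, which by Blok's theorem \cite{Blok} is always
$1$ or continuum. It follows from \cite{AN} that some degrees exceed
$1$. Our main result, Theorem~\ref{main}, computes all of them: apart
from two explicit cases of degree $1$, the degree is $2^{|\a|}$, and
that many varieties with the prescribed $\Lf_\a$-members lie above
$\V$. In particular, there are $2^{|\a|}$ varieties between $\iCs_\a$
and \emph{any} of its proper subvarieties. Further, the varieties
exhibited in the proof of \cite[Thm.2.1]{AN} fall into at most $|\a|$
classes under renaming of indices, while ours fall into $2^{|\a|}$
classes.

We then look downwards. Theorem~\ref{down} replaces $\iCs_\a$ in the
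theorem of Andr\'eka and N\'emeti by the variety of any one infinite
model, provided that no elementary extension of the model has
infinitely many freely interchangeable points. One would like to drop
the proviso and get $2^{|\a|}$ subvarieties from every infinite model
that is equationally distinguishable from a pure set.
Theorem~\ref{three} shows that this is false. The same example
settles the question in \cite[Remark 4.3(i)]{AN}, whether the
varieties of minimal algebras are the only ones all of whose members
are inductive.

We rely on several earlier ideas. Making an equation fail at just one
place by a sensitive cut of an atom is the method of \cite{AN}, a form
of splitting \cite[2.6.12]{HMTI}. Our cuts are parity gadgets in the
spirit of \cite{CFI}. Passing from finite to infinite dimension by
ultraproducts goes back to Monk \cite{Monk}, and defining finite
structures from parameters in a pure set is the main idea of N\'emeti
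\cite{N}. Lemma~\ref{group} adapts the familiar construction of highly
transitive actions of free groups, cf.\ \cite{McD}. The notion of
linked points in section~\ref{counter} comes from the theory of
monomorphic relations, see \cite{PT}. What we add is a way of hiding
an arbitrary structure from the locally finite part of a variety, and
an arity reduction which shows that a dense order cannot be hidden
using that order alone.

The remainder of this section fixes notation. Section~\ref{degree}
proves the dichotomy, section~\ref{single} treats varieties of single
models, and section~\ref{counter} gives the counterexample.

\subsection{Background}

We follow the notation of \cite{HMTI,HMTII,AN}. For an index set
$\Omega$, a $\Cs_\Omega$ with \emph{base} $U$ is a Boolean algebra of
subsets of ${}^\Omega U$ which contains the sets
$d_{ij}=\{s:s_i=s_j\}$ and is closed under the operations
$c_ix=\{s(i/u):s\in x,\ u\in U\}$, for $i,j\in\Omega$. Here $s(i/u)$
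is $s$ with its $i$-th entry changed to $u$. The letters
$\Gamma,\Delta,Z$ denote finite subsets of $\a$, and $c_{(Z)}$ is the
composition of the $c_i$, $i\in Z$. A cylindric algebra is in $\Lf_\a$
if each element is fixed by all but finitely many $c_i$. A
\emph{$\Delta$-term} or \emph{$\Delta$-equation} is one whose indices
lie in $\Delta$. Every equation can be written as $\sigma=0$.

We use the following known facts. The class $\RCA_\a$ of subdirect
products of $\Cs_\a$s is a variety, and so is the class $\iCs_\a$ of
isomorphic copies of $\Cs_\a$s with infinite base, the one-element
algebra included \cite{HMTII}. Thus each subvariety of $\RCA_\a$ is
generated by the $\Cs_\a$s in it. For $0<n<\omega$, the variety
${}_n\RCA_\a$ generated by the $\Cs_\a$s with $n$-element base is an
atom in the lattice of varieties \cite{N}. By J\'onsson's lemma
\cite{J}, a subdirectly irreducible algebra in the variety generated
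by a class of cylindric algebras is a homomorphic image of a
subalgebra of an ultraproduct of members of the class.

Models are relational, with relations of finite rank; functions are
replaced by their graphs. The \emph{concept algebra} of a model $\Mm$
is the $\Cs_\a$ of the sets defined in $\Mm$ by formulas with
variables $v_i$, $i\in\a$. It is in $\Lf_\a$, and $\V(\Mm)$ denotes
the variety it generates. Let $\M$ be this variety for an infinite
set without relations. The concept algebra of such a set is, up to
isomorphism, the least subalgebra of every $\Cs_\a$ with infinite
base. So $\M$ is the least nontrivial subvariety of $\iCs_\a$. Let
$\Df_\Delta(\Mm)$ be the $\Cs_\Delta$ of the relations definable in
$\Mm$ \emph{with parameters}.

For $x\subseteq{}^\Omega U$, $s\in{}^\Omega U$ and
$\Gamma\subseteq\Omega$, the \emph{section} $x[s,\Gamma]$ is
$\{u\in{}^\Gamma U:s(\Gamma/u)\in x\}$. Taking sections commutes with
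$\Gamma$-terms. For a repetition-free sequence $\gamma$ of $m$ indices
we define $x[s,\gamma]\subseteq{}^mU$ likewise.

\begin{lem}\label{sec}
Let $e$ be a $\Delta$-equation.
{\rm(i)} $\V(\Mm)\models e$ iff $\Df_\Delta(\Mm)\models e$.
{\rm(ii)} $\iCs_\a\models e$ iff $e$ holds in all $\Cs_\Delta$s with
countably infinite base. Moreover, $\iCs_\a$ is generated by its
$\Lf_\a$-members.
\end{lem}

\Pf (i) Sections of elements of the concept algebra are in
$\Df_\Delta(\Mm)$. Conversely, finitely many elements of
$\Df_\Delta(\Mm)$ are such sections at a common $s$, namely one that
stores the parameters outside $\Delta$.

(ii) If $e$ fails in $\iCs_\a$, take sections and apply the
L\"owenheim--Skolem theorem. If $e$ fails at relations $\bar r$ on an
infinite set $U$, then by (i) it fails in the concept algebra of
$\langle U,\bar r\rangle$.\QED

An \emph{$N$-formula} is a first order formula in the variables
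$v_0,\dots,v_{N-1}$ and in symbols of rank at most $N$, where symbols
of rank $N$ occur only with the argument list $v_0,\dots,v_{N-1}$. Let
$\gamma$ be a repetition-free sequence of $N$ indices, let an element
$x_R$ of a set algebra be given for each symbol $R$, and let $s$ be a
point of its unit. The model \emph{read from $\bar x$ at $s,\gamma$}
has the base as its universe, and interprets an $m$-ary $R$ as
\[ (c_{\gamma_m}\cdots c_{\gamma_{N-1}}x_R)
   [s,\gamma_0\dots\gamma_{m-1}]. \]
The following translation is standard.

\begin{lem}\label{term}
For each $N$-formula $\psi$ there is a term $\psi_\gamma$, with
indices from $\gamma$ and given uniformly in $\gamma$, such that
$s\in\psi_\gamma(\bar x)$ iff $s\circ\gamma$ satisfies $\psi$ in the
model read from $\bar x$ at $s,\gamma$. In particular, if $y=c_iy$,
$i\in\Delta$, and $\rho$ is a permutation moving only indices in
$\Delta$, then $\{s:s\circ\rho\in y\}$ is obtained from $y$ by a
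$\Delta$-term.
\end{lem}

\Pf Only atomic formulas with a symbol of rank $m<N$ need attention.
For $i\ne j$, applying
$y\mapsto c_{\gamma_i}(d_{\gamma_i\gamma_j}\cdot y)$ to the
translation of such a formula replaces $v_i$ by $v_j$. One variable is
always unused, so these replacements lead from $v_0,\dots,v_{m-1}$ to
any list of $m$ variables. The last claim is the case of an atomic
formula with $N=|\Delta|$ and $m=N-1$.\QED

\begin{lem}\label{pad}
Let $\Ss$ be the disjoint union of finitely many sets named by unary
predicates, at least one of them infinite, and of any number of copies
of one finite model of finite signature, the copies being the classes
of an equivalence relation of $\Ss$. Then $\V(\Ss)=\M$.
\end{lem}

\Pf Suppose $e$ fails in $\Df_\Delta(\Ss)$. Fixing the defining
formulas and quantifying the parameters existentially, we express this
by a sentence, of quantifier rank $r$ say. Keep one of the infinite
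named sets, shrink the other infinite ones to $r$ elements, and reduce
the number of copies to $r$ if it is larger. The obvious
Ehrenfeucht--Fra\"\i ss\'e strategy shows that the sentence stays
true. All relations of the new model are definable from equality with
parameters, so $e$ fails in $\M$ by Lemma~\ref{sec}(i). Thus
$\V(\Ss)\subseteq\M$, and $\M$ is an atom.\QED

\section{Number of varieties with given locally finite members}
\label{degree}

Call two varieties \emph{equivalent} if a permutation of $\a$, applied
to the indices, takes the equational theory of one onto that of the
other.

\begin{thm}\label{main}
Let $\V$ be any subvariety of $\RCA_\a$.
\begin{description}
\item{\rm(i)} If $\M\not\subseteq\V$ or $\iCs_\a\subseteq\V$, then
$\V$ has degree $1$.
\item{\rm(ii)} Otherwise $\V$ has degree $2^{|\a|}$. Indeed, the
interval $[\V,\V\vee\iCs_\a]$ has a sublattice isomorphic to the
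powerset of $\a$ all of whose members $\W$ satisfy
$\W\cap\Lf_\a=\V\cap\Lf_\a$, and $2^{|\a|}$ of these members are
pairwise inequivalent.
\end{description}
\end{thm}

\noindent The proof occupies subsections~\ref{gad}--\ref{check}. Here
is the plan for (ii). We take a structure that $\V$ forbids, and code
it so that it can be seen only when nearly all coordinates are
occupied by parameters. Elements fixed by many cylindrifications do
not see it, so no new $\Lf_\a$-members arise. Beside it we put
infinitely many finite gadgets, which carry a parity function at one
set $\Gamma$ of coordinates only. Our equations deny that the
structure and the parity function are both present. The first two
subsections are also used in section~\ref{single}.

\subsection{Gadgets and the splitting of an atom}\label{gad}

Let $2\le k<N<\omega$. Take a binary symbol $E$, unary symbols
$P_0,\dots,P_{N-1}$ and an $N$-ary symbol $X$. A \emph{transversal} is
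an $N$-tuple $u$ of pairwise $E$-related points with $u_i\in P_i$ for
all $i$. Let $\theta$ be the $N$-sentence saying the following.
\begin{description}
\item{($\theta$1)} The $P_i$ are pairwise disjoint, $E$ is an
equivalence relation on their union, and each class meets each $P_i$
in at least one and at most $k$ points.
\item{($\theta$2)} For each transversal $u$ and each $i<N$, some
transversal $u(i/a)$ is in $X$ and some transversal $u(i/b)$ is not.
\end{description}

Let $U$ be a set. Suppose that a nonempty $D\subseteq U$ is
partitioned into \emph{gadgets}, and each gadget into $N$ numbered
\emph{blocks} of size $k$. Interpret $E$ as lying in the same gadget,
and $P_i$ as the union of the $i$-th blocks. Let $\gamma$ enumerate an
$N$-element set $\Gamma\subseteq\Delta$. Let $V_j$,
$j\in\Delta-\Gamma$, be pairwise disjoint subsets of $U-D$ with at
least two elements each. Choose $\varepsilon:U\to\{0,1\}$ nonconstant
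on each block and on each $V_j$, and put
\begin{align*}
T&:=\{s\in{}^\Delta U: s\circ\gamma\text{ is a transversal, }
      s_j\in V_j\text{ for }j\in\Delta-\Gamma\},\\
g&:=\{s\in T:\textstyle\sum_{j\in\Delta}\varepsilon(s_j)
      \text{ is even}\}.
\end{align*}
Assume that $\Bb$ is a $\Cs_\Delta$ with base $U$ in which $T$ is an
atom, and let
\[ A:=\{y\subseteq{}^\Delta U: y-T\in B\text{ and }
       y\cap T\in\{\emptyset,g,T-g,T\}\}. \]

\begin{lem}\label{split}
$A$ is the universe of a $\Cs_\Delta$ $\Aa\supseteq\Bb$, and
$c_iy\in B$ for all $y\in A$, $i\in\Delta$. If $s_j\in V_j$ for all
$j\in\Delta-\Gamma$, then $E$, the $P_i$ and $X=g[s,\gamma]$ satisfy
$\theta$.
\end{lem}

\Pf For $t\in T$, the set $\{a:t(i/a)\in T\}$ is a block or $V_i$, so
$\varepsilon$ is not constant on it. This gives ($\theta$2) and
$c_ig=c_i(T-g)=c_iT$. Hence $c_iy$ is $c_i(y-T)$ or $c_i(y-T)+c_iT$.
Clearly $A$ is a Boolean algebra, and it includes $B$ because $T$ is
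an atom.\QED

We call $\Aa$ the \emph{splitting} of $\Bb$. At any other set of
coordinates, $\theta$ can hold only if $\Bb$ itself breaks the
symmetry of the blocks:

\begin{lem}\label{obst}
Let $\gamma'$ enumerate an $N$-element set $\Gamma'\subseteq\Delta$
other than $\Gamma$. Suppose that $E',P'_i,X'$ are read from elements
of $A$ at $s,\gamma'$ and satisfy $\theta$. Let $C$ be a block of a
gadget containing no entry of $s$. Assume that $C$ meets
$\bigcup_iP'_i$ and that the permutations of $C$ preserve $E'$ and all
$P'_i$. Then $C$ lies in one $E'$-class, and there are an $N$-tuple
$u$ from this class and a transposition $\pi$ of two points of $C$
such that some element of $B$ contains $t=s(\gamma'/u)$ but not
$\pi\circ t$.
\end{lem}

\Pf By symmetry $C\subseteq P'_i$ for some $i$. A point of $C$ is
$E'$-related to some $b\notin P'_i$, and then all points of $C$ are.
As $|C|=k$, the block $C$ is the whole $P'_i$-part of an $E'$-class.
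By ($\theta$2), this class has transversals $u\in X'$ and
$u'\notin X'$ differing only at $i$. Let $\pi$ transpose $u_i$ and
$u_i'$. Only one entry of $t$ is in $C$, so
$\pi\circ t=s(\gamma'/u')$.

If a member of $T$ has an entry in a gadget, then all its entries at
$\Gamma$ are in that gadget. For $j\in\Gamma-\Gamma'$, both $t$ and
$\pi\circ t$ have the entry $s_j$ at $j$, and $s_j$ is outside the
gadget of $C$. So neither is in $T$. If $X'$ is read from $y$, then
$y-T\in B$ is as required.\QED

\subsection{From independent equations to varieties}

Let $\psi$ be an $N$-sentence, $N\ge2$, and let $[\a]^N$ be the set of
$N$-element subsets of $\a$. For $\Gamma\in[\a]^N$ let $e_\Gamma$ be
the equation
\[ \textstyle\sum\{\psi_\gamma(\bar x):
   \gamma\text{ enumerates }\Gamma\}=0. \]
A \emph{system of witnesses} for $\psi$ consists of algebras
$\Aa_{\Gamma\Delta}\in\Cs_\Delta$, for all $\Gamma\in[\a]^N$ and all
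finite $\Delta\supseteq\Gamma$, such that in $\Aa_{\Gamma\Delta}$ the
equation $e_\Gamma$ fails and every other $e_{\Gamma'}$ with
$\Gamma'\subseteq\Delta$ holds.

\begin{lem}\label{many}
Suppose that $\psi$ has a system of witnesses, and that the variety
$\V\subseteq\RCA_\a$ satisfies every $e_\Gamma$. Then there is a
variety $\V^*\supseteq\V$ with the following properties.
\begin{description}
\item{\rm(i)} An equation holds in $\V^*$ if it holds in $\V$ and in
all those $\Aa_{\Gamma\Delta}$ for which it is a $\Delta$-equation.
\item{\rm(ii)} The interval $[\V,\V^*]$ has a sublattice isomorphic to
the powerset of $\a$ with $2^{|\a|}$ pairwise inequivalent members.
\end{description}
\end{lem}

\Pf Fix $\Gamma$. Expand each $\Aa_{\Gamma\Delta}$ arbitrarily to the
$\a$-dimensional signature. Let $\Aa_\Gamma$ be their ultraproduct
modulo an ultrafilter that contains
$\{\Delta:\Delta\supseteq\Gamma\cup Z\}$ for each finite $Z$. By
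{\L}o\'s's theorem, $\Aa_\Gamma$ is a cylindric algebra,
$\Aa_\Gamma\models e_{\Gamma'}$ iff $\Gamma'\ne\Gamma$, and the
variety $\V^*$ generated by $\V$ and all the $\Aa_\Gamma$ satisfies
(i).

For $H\subseteq[\a]^N$ let $\V_H$ be the subvariety of $\V^*$ defined
by $\{e_\Gamma:\Gamma\notin H\}$. Then $\V\subseteq\V_H$ and
\begin{equation}\label{recover}
H=\{\Gamma:\V_H\not\models e_\Gamma\}.
\end{equation}
So $H\mapsto\V_H$ is injective, and it clearly preserves meets. For
$\Gamma\ne\Gamma'$, ``$e_\Gamma$ is valid or $e_{\Gamma'}$ is valid''
is a positive universal sentence true in the generators of $\V^*$. By
J\'onsson's lemma, at most one $e_\Gamma$ fails in a subdirectly
irreducible member of $\V^*$. Hence $\V_{H\cup H'}=\V_H\vee\V_{H'}$.
Note that $|[\a]^N|=|\a|$.

By \eqref{recover}, equivalent varieties $\V_H,\V_{H'}$ come from
isomorphic hypergraphs $H,H'$. It is well known that there are
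$2^{|\a|}$ nonisomorphic graphs of size $|\a|$, and we may take them
to have two disjoint edges. Adding the same $N-2$ new points to every
edge turns them into nonisomorphic hypergraphs, since the new points
form the intersection of all hyperedges.\QED

\subsection{The equations}

Assume now $\M\subseteq\V$ and $\iCs_\a\not\subseteq\V$. By
Lemma~\ref{sec}(ii) there is a term $\tau$, with indices among the
distinct $\delta_0,\dots,\delta_{n-1}$ where $n\ge2$, such that
$\V\models\tau=0$ while $\tau(\bar r)\ne0$ for some $n$-ary relations
$r_l$ on a countably infinite set. Here the $i$-th place of a relation
is identified with the index $\delta_i$.

Let $k:=2$ and $N:=n+4$. Take an $(n+3)$-ary symbol $R_l$ for each
$r_l$, and a $5$-ary symbol $L$. Let $\psi$ say that $\theta$ holds
and that, for some $v_0,v_1,v_2$,
\begin{description}
\item{($\psi$1)} $\tau$ is nonzero at the $n$-ary relations
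$R_l(v_0,v_1,v_2,\dots)$, and
\item{($\psi$2)} $L(v_0,v_1,v_2,\cdot,\cdot)$ is a strict partial
order in which $P_0$ is a nonempty set with no maximal element.
\end{description}
These conditions need $n$ and three further variables, respectively,
so $\psi$ is an $N$-sentence.

\begin{lem}\label{valid}
$\V\models e_\Gamma$ for all $\Gamma\in[\a]^N$.
\end{lem}

\Pf Otherwise $\psi_\gamma(\bar x)\ne0$ in some $\Cc\in\V\cap\Cs_\a$.
By ($\psi$1) there are a point $s$ and elements
$y_l=c_{\gamma_{N-1}}y_l$ of $\Cc$ such that $\tau$ is nonzero at the
relations $y_l[s,\gamma_3\dots\gamma_{N-2}]$. Let $\rho$ be a
permutation of $\a$ of finite support with
$\rho(\gamma_{3+i})=\delta_i$ for $i<n$. By Lemma~\ref{term},
$y'_l:=\{t:t\circ\rho\in y_l\}$ is in $\Cc$. Now
$y'_l[s\circ\rho^{-1},\delta]=y_l[s,\gamma_3\dots\gamma_{N-2}]$, so
$\tau(\bar y')\ne0$, a contradiction.\QED

\subsection{Construction of the witness algebras}

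Fix $\Gamma\in[\a]^N$, an enumeration $\gamma$ of it, and a finite
$\Delta\supseteq\Gamma$. Put
\[ J:=(\Delta-\Gamma)\cup\{\gamma_0,\gamma_1,\gamma_2\},
   \qquad\text{so}\quad |J|=|\Delta|-N+3. \]
Let $U$ be the disjoint union of a set $D$ consisting of countably
infinitely many gadgets and of countably infinite sets $V_j$,
$j\in J$. Let $\Ss:=\langle U,E,P_i,V_j\rangle_{i<N,j\in J}$, and pick
$q_j\in V_j$ for $j\in J$. A finite subset of $U$, or a tuple, is
\emph{incomplete} if it misses some $V_j$, $j\in J$.

\begin{lem}\label{group}
There is a group $G$ of automorphisms of $\Ss$ such that
\begin{description}
\item{\rm(i)} on each incomplete set, each automorphism of $\Ss$
agrees with some member of $G$,
\item{\rm(ii)} only the identity of $G$ fixes all the $q_j$.
\end{description}
\end{lem}

\Pf Let $f_0,f_1,\dots$ list the restrictions of automorphisms to
incomplete sets. We extend each $f_l$ to an automorphism $\pi_l$ and
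let $G$ be generated by these, which ensures (i). On $D$, let $\pi_l$
agree with any automorphism extending $f_l$. On $Y:=\bigcup_jV_j$ we
proceed in $\omega$ steps. After each step finitely many $\pi_l$ have
been started, and each is a finite partial injection of $Y$ mapping
every $V_j$ into itself. We maintain the condition
\begin{description}
\item{(*)} no nonempty reduced word in the letters $\pi_l^{\pm1}$ is
defined at all the $q_j$ and fixes them all.
\end{description}

A step of the first kind starts $\pi_l$ as the restriction of $f_l$ to
$Y$. Its domain and range miss some $V_j$, so a word containing
$\pi_l^{\pm1}$ is undefined at $q_j$. Thus (*) persists.

A step of the second kind adds a point $a\in V_j$ to the domain, or to
the range, of a started $\pi_l$. We pair it with a point $b\in V_j$
that differs from $a$, from $q_j$ and from all points used so far.
Only one letter is then defined at $b$. So a path that enters $b$ can
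continue only by undoing its last step, and no closed path of a
reduced word at any $q_i$ uses the new pair. Again (*) persists.

Arrange the steps so that each $\pi_l$ becomes a permutation of $Y$. A
word fixing all the $q_j$ does so after finitely many steps, hence
(*) gives (ii).\QED

Let $\Bb$ be the $\Cs_\Delta$ of all $G$-invariant subsets of
${}^\Delta U$. The set $T$ of subsection~\ref{gad} is an orbit of the
automorphism group of $\Ss$, and its members miss $V_{\gamma_0}$. So
it is a $G$-orbit, that is, an atom of $\Bb$. Let
$\Aa=\Aa_{\Gamma\Delta}$ be the splitting of $\Bb$.

\begin{lem}\label{hide}
If $y\in A$, $Z\subseteq\Delta$ and $|Z|\ge N-2$, then $c_{(Z)}y$ is
definable in $\Ss$ without parameters.
\end{lem}

\Pf By Lemma~\ref{split}, $c_{(Z)}y$ is $G$-invariant. Membership of
$s$ in it depends only on the entries outside $Z$. There are fewer
than $|J|$ of these, so they form an incomplete set. By
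Lemma~\ref{group}(i), $c_{(Z)}y$ is invariant under all automorphisms
of $\Ss$. These have finitely many orbits on ${}^\Delta U$, each
defined by a quantifier-free formula.\QED

\subsection{Checking the equations}\label{check}

\begin{lem}\label{wit}
The algebras $\Aa_{\Gamma\Delta}$ form a system of witnesses for
$\psi$.
\end{lem}

\Pf First we show that $e_\Gamma$ fails. For an $m$-ary relation $r$
on $U$, $m\le n$, put
\[ \hat r:=\{\pi\circ t:\pi\in G,\ t\in{}^\Delta U,\
   t_j=q_j\text{ for }j\in J,\
   \langle t_{\gamma_3},\dots,t_{\gamma_{m+2}}\rangle\in r\}. \]
This is an element of $B$ fixed by $c_{\gamma_i}$ for $i\ge m+3$. By
Lemma~\ref{group}(ii), a tuple $t$ with $t_j=q_j$ for all $j\in J$ is
in $\hat r$ iff
$\langle t_{\gamma_3},\dots,t_{\gamma_{m+2}}\rangle\in r$. We may
assume that the $r_l$ are relations on $U$. Let $\ell$ be a strict
order of $P_0$ of type $\omega$. Assign $\hat r_l$, $\hat\ell$ and $g$
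to $R_l$, $L$ and $X$, and assign the elements
$\{t:t_{\gamma_0}Et_{\gamma_1}\}$ and $\{t:t_{\gamma_0}\in P_i\}$ of
$B$ to $E$ and $P_i$. Take $s$ with $s_j=q_j$ for $j\in J$. The model
read at $s,\gamma$ satisfies $\theta$ by Lemma~\ref{split}, and it
satisfies ($\psi$1) and ($\psi$2) at
$q_{\gamma_0},q_{\gamma_1},q_{\gamma_2}$.

Now suppose that a model of $\psi$ is read from $A$ at $s,\gamma'$,
where $\gamma'$ enumerates $\Gamma'\ne\Gamma$. We mark its relations
with primes. By Lemma~\ref{hide}, $E'$ and the $P'_i$ are preserved by
all automorphisms of $\Ss$ that fix the entries of $s$. By ($\psi$2)
the set $P'_0$ is infinite. Choose $a\in P'_0$ that is neither an
entry of $s$ nor in a gadget containing one.

Let $b\ne a$ be $E'$-related to $a$; there are such points by
($\theta$1). If $a$ and $b$ were not in a common gadget, then $a$
would have infinitely many images under automorphisms fixing $b$ and
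the entries of $s$. The $E'$-class of $b$ would be infinite, contrary
to ($\theta$1). So $a\in D$, and the $E'$-class of $a$ lies in the
gadget of $a$.

Apply Lemma~\ref{obst} to the block of $a$. The resulting tuple $t$
has at least $N$ entries in $D$, so it is incomplete, and the
transposition $\pi$ is an automorphism of $\Ss$. By
Lemma~\ref{group}(i), $t$ and $\pi\circ t$ are in one $G$-orbit. So no
element of $B$ separates them, a contradiction.\QED

\noindent{\bf Proof of Theorem~\ref{main}.}
(ii) By Lemmas~\ref{valid} and \ref{wit} we can take $\V^*$ as in
Lemma~\ref{many}. Lemmas~\ref{many}(i) and \ref{sec}(ii) give
$\V^*\subseteq\V\vee\iCs_\a$. There are only $|\a|$ equations, so no
degree exceeds $2^{|\a|}$. It remains to prove
$\V^*\cap\Lf_\a\subseteq\V$.

Let $\V\models\sigma(\bar x)=0$ and $|Z|=N-2$. Then
$\M\models\sigma=0$. By Lemmas~\ref{pad}, \ref{sec}(i) and \ref{hide},
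the equation $\sigma(c_{(Z)}\bar x)=0$ holds in every
$\Aa_{\Gamma\Delta}$ for which it is a $\Delta$-equation. Hence it
holds in $\V^*$. Given elements $\bar a$ of an algebra in
$\V^*\cap\Lf_\a$, choose $Z$ with $c_{(Z)}\bar a=\bar a$. We get
$\sigma(\bar a)=0$, as required.

(i) Any subvariety $\W$ of $\RCA_\a$ is generated by its $\Cs_\a$s, so
it is the join of $\W\cap\iCs_\a$ and the varieties
$\W\cap{}_n\RCA_\a$. The latter are determined by $\W\cap\Lf_\a$,
because ${}_n\RCA_\a$ is an atom with a nontrivial $\Lf_\a$-member.
Both $\M$ and $\iCs_\a$ are generated by $\Lf_\a$-members, so
$\W\cap\Lf_\a$ also determines whether $\W\cap\iCs_\a$ is trivial and
whether it is all of $\iCs_\a$. In these two cases it determines
$\W$.\QED

\section{Subvarieties of the variety of a single model}\label{single}

Two elements of a model are \emph{twins} if transposing them is an
automorphism.

\begin{thm}\label{down}
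Let $\Mm$ be an infinite model no elementary extension of which has
infinitely many pairwise twins. Then $\V(\Mm)$ has $2^{|\a|}$ pairwise
inequivalent subvarieties.
\end{thm}

\noindent Linear orders and infinite groups have no twins, so the
theorem covers all infinite linear orders, groups, rings and fields,
and their expansions.\medskip

\Pf By compactness, some reduct of $\Mm$ to finitely many relations
has no $k$ pairwise twins, for some $k\ge3$. We may assume that $\Mm$
is this reduct. Let $U$ be its universe, let $r\ge2$ bound the ranks
of its relations, and put $N:=k+r$. Take a binary symbol $L$ and, for
each $m$-ary relation $R$ of $\Mm$ and each
$I\subseteq\{0,\dots,m-1\}$, an $m$-ary symbol $R^I$. Let $\psi$ be
the $N$-sentence saying that $\theta$ holds, and that no $k$ elements
outside $\bigcup_iP_i$ are pairwise twins in the reduct to $L$ and the
$R^I$. We construct a system of witnesses with
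$\Aa_{\Gamma\Delta}\subseteq\Df_\Delta(\Mm)$. The theorem then follows
from Lemma~\ref{sec}(i) and from Lemma~\ref{many} applied to the
trivial variety.

Fix $\Gamma$, $\gamma$ and $\Delta$. Choose pairwise disjoint subsets
of $U$ as follows: a set $D$ divided into $|\Delta|+1$ gadgets,
two-element sets $V_j$ for $j\in\Delta-\Gamma$, and a set $F'$ of the
same size as $F:=D\cup\bigcup_jV_j$. Let $G$ consist of the
permutations of $U$ that fix $U-F$ pointwise and preserve $E$, the
$P_i$ and the $V_j$. Let $\Bb$ consist of the $G$-invariant elements
of $\Df_\Delta(\Mm)$. The set $T$ is a finite $G$-orbit, so it is an
atom of $\Bb$, and the splitting $\Aa_{\Gamma\Delta}$ of $\Bb$ is a
subalgebra of $\Df_\Delta(\Mm)$.

To make $e_\Gamma$ fail, we let $F'$ stand in for $F$. Let
$\nu:U\to U-F$ map $F$ bijectively onto $F'$ and fix all other points.
Put
\[ R^I:=\{\nu\circ u:u\in R,\ \{i:u_i\in F\}=I\}. \]
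Arrange the sets $V_j$ and the singletons of $F'$ in a list, and let
$aLb$ mean that $a$ is in an earlier member of the list than $b$.
These relations are $G$-invariant and definable with parameters. A
point in the field of $L$ has at most one twin for $L$. For a tuple
$u$ with $\{i:u_i\in F\}=I$ we have $u\in R$ iff $\nu\circ u\in R^I$,
and a transposition of points outside $F\cup F'$ commutes with $\nu$.
So two such points that are twins for all the $R^I$ are twins in
$\Mm$. Thus $U-D$ has no $k$ pairwise twins for $L$ and the $R^I$.
Together with Lemma~\ref{split}, this shows that $e_\Gamma$ fails.

Suppose that a model of $\psi$ is read at $s,\gamma'$, where $\gamma'$
enumerates $\Gamma'\ne\Gamma$. Some gadget contains no entry of $s$;
let $C$ be one of its blocks. The relations of rank less than $N$ are
sections of elements of $B$, by Lemma~\ref{split}, so the permutations
of $C$ preserve them. Thus $C$ consists of $k$ pairwise twins for
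these relations, and $\psi$ forces $C$ to meet $\bigcup_iP'_i$. Now
Lemma~\ref{obst} yields an element of $B$ that is not $G$-invariant, a
contradiction.\QED

\section{Counterpoint: a variety with only three subvarieties}
\label{counter}

Let $\Qq=\langle U,<\rangle$, where $U$ consists of the rationals and
countably infinitely many further points, and $<$ is the usual order
of the rationals.

\begin{thm}\label{three}
$\V(\Qq)$ has exactly three subvarieties: the trivial one, $\M$, and
itself.
\end{thm}

\noindent The proof has three steps. If an equation of $\M$ fails,
then some cylindrified element detects the order. One spare coordinate
then suffices to lower the arity of this element to $9$. This frees
enough coordinates to reproduce any given failure of an equation in
$\V(\Qq)$.

\subsection{Blind relations}

Let $F\subseteq U$ be finite. The \emph{cells} are the maximal
intervals of $\mathbb Q$ disjoint from $F$. A \emph{shuffle} is a
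permutation of $U$ that maps each cell onto itself and fixes all other
points. Two tuples are \emph{similar} if a shuffle takes one to the
other. If, moreover, their entries are ordered alike within each cell,
then an automorphism of $\Qq$ fixing $F$ pointwise does so, and no
$F$-definable relation separates them. An $F$-definable relation is
\emph{blind} if it is invariant under all shuffles.

\begin{lem}\label{see}
Let $\tau$ be a $\Gamma$-term with $\M\models\tau=0$. There is a
finite set of $\Gamma$-terms, each beginning with a cylindrification,
such that for all $F$ and all $F$-definable $\bar x$ in
$\Df_\Gamma(\Qq)$ with $\tau(\bar x)\ne0$, the value of one of these
terms at $\bar x$ is not blind.
\end{lem}

\Pf Replace $\tau$ by $c_{(\Gamma)}\tau$, so that $\tau(\bar x)=1$.
Take the subterms of $\tau$ of the form $c_i\sigma$, and the terms
$c_i(d_{ij}\cdot x_l)$ for distinct $i,j\in\Gamma$. Suppose that all
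their values are blind. Then the $x_l$ do not separate similar tuples
with a repeated entry. Hence neither does $\sigma(\bar x)$, for any
subterm $\sigma$ of $\tau$.

List the linear orders of $\Gamma$ as $\prec_r$, where $r$ ranges over
the integers modulo $|\Gamma|!$. A repetition-free tuple $u$ is
\emph{arranged by} $\prec_r$ if $u_i<u_j$ is equivalent to
$i\prec_rj$ whenever $u_i,u_j$ are in one cell. Let $h$ map $U$ to the
integers modulo $|\Gamma|!$, be zero outside the cells, and take each
value infinitely often on each cell. For a repetition-free
$u\in{}^\Gamma U$, let $u^*$ be a tuple similar to $u$ and arranged by
$\prec_r$, where $r=\sum_ih(u_i)$. The choice of $u^*$ is immaterial
for $F$-definable relations. For all other $u$ let $u^*:=u$. Put
$x'_l:=\{u:u^*\in x_l\}$.

Let $\Ss$ be the model on $U$ with unary predicates for the singletons
of $F$, for $U-\mathbb Q-F$, and for the sets $I\cap h^{-1}(r)$ with
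$I$ a cell. The $x'_l$ are invariant under the automorphisms of $\Ss$,
hence definable in $\Ss$. By Lemmas~\ref{pad} and \ref{sec}(i),
$\tau(\bar x')=0$. We reach a contradiction by proving, for all
subterms $\sigma$ of $\tau$ and all $u$,
\begin{equation}\label{star}
u\in\sigma(\bar x')\quad\text{iff}\quad u^*\in\sigma(\bar x).
\end{equation}
Variables, diagonals and Boolean operations are clear. Assume
\eqref{star} for $\sigma$ and consider a subterm $c_i\sigma$. Its
value at $\bar x$ is blind, so we have to show
$c_i\sigma(\bar x')=c_i\sigma(\bar x)$. If $w\in\sigma(\bar x')$, then
$w^*\in c_i\sigma(\bar x)$, and so $w\in c_i\sigma(\bar x)$. This
gives the inclusion from left to right.

Let $u\in c_i\sigma(\bar x)$. We need $w=u(i/a)$ with
$w^*\in\sigma(\bar x)$. If the entries of $u$ off $i$ contain a
repetition, any $w=u(i/a)\in\sigma(\bar x)$ will do. Otherwise let
$r:=\sum_{j\ne i}h(u_j)$, and choose a shuffle $\pi$ such that the
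entries of $\pi\circ u$ off $i$ are arranged by $\prec_r$. By
blindness there is $w'=(\pi\circ u)(i/b)\in\sigma(\bar x)$. Put
$a:=\pi^{-1}(b)$, so that $w$ is similar to $w'$. If $w$ has a
repetition, then $w^*=w\in\sigma(\bar x)$ by the first paragraph. If
it has none and $a$ is outside the cells, then $h(a)=0$ and we may
take $w^*=w'$. In the remaining case $w'$ is arranged by some
$\prec_{r'}$. Change $a$ within its cell to a point that is not an
entry of $u$ and has $h(a)=r'-r$. Again we may take $w^*=w'$.\QED

\subsection{Lowering the arity}

Let $y$ be an $F$-definable $m$-ary relation. We regard subsets of $U$
as submodels of $\langle U,y\rangle$. Two points of a finite set are
\emph{neighbours} in it if they lie in one cell and no point of the
set lies between them. If $y$ is not blind, then
\begin{description}
\item{(**)} some $m$-element set $Y$ has neighbours $a<b$ whose
transposition is not an automorphism of $Y$.
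\end{description}
Indeed, let $Y$ be an $m$-element set containing the entries of an
$m$-tuple $u$. Every tuple similar to $u$ is obtained from $u$ by
transpositions of neighbours in $Y$, followed by an automorphism of
$\Qq$ fixing $F$ pointwise.

\begin{lem}\label{lower}
If $m\ge10$ and $y$ is not blind, then for some quantifier-free
formula $\chi(v_0,\dots,v_m)$ the $(m-1)$-ary relation defined in
$\langle U,y\rangle$ by $\exists v_{m-1}\exists v_m\chi$ is not blind.
\end{lem}

\Pf Suppose that all these relations are blind. Call distinct points
$a,b$ of an $(m+1)$-element set $X$ \emph{linked} if the map
$X-\{b\}\to X-\{a\}$ that sends $a$ to $b$ and fixes the rest is an
isomorphism. This relation is symmetric and is preserved by
isomorphisms of $X$. Neighbours are linked.

Take $Y,a,b$ from (**), let $I$ be the cell of $a,b$, and add to $Y$ a
new neighbour $c>b$ of $b$. Then $a,c$ are not linked: otherwise
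composing $a\mapsto c$ with the order-preserving map $b\mapsto a$,
$c\mapsto b$ would give the forbidden transposition. So some
$(m+1)$-element set has two unlinked points in $I$. Among such sets
choose $X$ with $t:=|X\cap I|$ maximal.

Let now $a,b$ be any unlinked points of $X\cap I$, and let $c,d$ be
any two other points of $X$. Permute the points of $X-\{c,d\}$ that
lie in $I$ so that the images $a',b'$ of $a,b$ are neighbours in
$X-\{c,d\}$. Let $\chi$ be the quantifier-free type of a listing of
$X$ that ends with $c,d$. As $\exists v_{m-1}\exists v_m\chi$ is
blind, our permutation extends to an isomorphism from $X$ onto a set
$X'=(X-\{c,d\})\cup\{c',d'\}$. In $X'$ the points $a',b'$ are
unlinked, so they are not neighbours. Hence one of $c',d'$ lies
between them and is a neighbour of $a'$. There are two consequences.
First, $c$ and $d$ cannot both be outside $I$, by the maximality of
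$t$. So $t\ge m\ge10$. Second, $a$ is linked to $c$ or to $d$. So
\begin{equation}\label{two}
\text{each point of $X\cap I$ is unlinked to at most two others in
$X\cap I$.}
\end{equation}

Let $a_1<\dots<a_t$ list $X\cap I$. The sets $X-\{a_l\}$ are
isomorphic by the maps that are increasing on $I$ and the identity
elsewhere. Number the $t-1$ points of $I$ in each of them
increasingly, and let $K$ be the group of those permutations of
$\{1,\dots,t-1\}$ that induce automorphisms fixing the points outside
$I$. Then $K$ does not depend on $l$.

If $a,b,c$ are pairwise linked, then the composition of the
isomorphisms
\[ X-\{c\}\to X-\{b\}\to X-\{a\}\to X-\{c\} \]
is the transposition of $a$ and $b$. Let $1\le i\le t-2$. If $i\le4$,
then there are at least five points among $a_{i+2},\dots,a_t$, and by
\eqref{two} one of them is linked to both $a_i$ and $a_{i+1}$. If
$i\ge5$, then one of $a_1,\dots,a_i$ is linked to both $a_{i+1}$ and
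$a_{i+2}$. In either case the transposition of $i$ and $i+1$ is in
$K$. So $K$ is the full symmetric group. But then any two points of
$X\cap I$ are linked, contrary to the choice of $X$.\QED

\subsection{Recovering the order}

\begin{lem}\label{order}
If the $F$-definable $m$-ary relation $y$ is not blind, then a
quantifier-free formula with $m$ parameters defines in
$\langle U,y\rangle$ a relation $\prec$ such that
$\langle U,\prec\rangle\cong\Qq$.
\end{lem}

\Pf Take $Y,a,b$ from (**), and let $\chi(v,w)$ be the quantifier-free
type of $\langle a,b\rangle$ over $Y-\{a,b\}$. For $v,w\in[a,b]$ we
have $\chi(v,w)$ iff $v<w$. For $w\notin[a,b]$ we have $\chi(a,w)$ iff
$\chi(b,w)$. So the open interval $(a,b)$ is defined by
$w\ne b\wedge\chi(a,w)\wedge\neg\chi(b,w)$. Let $\prec$ be the
restriction of $\chi$ to this interval.\QED

\noindent{\bf Proof of Theorem~\ref{three}.}
Let $\tau=0$ hold in $\M$ and let $\sigma=0$ fail in $\V(\Qq)$. We
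show that in $\V(\Qq)$ the second equation implies the first. Let
$\Gamma$ contain the indices of both. By Lemma~\ref{sec}(i), $\sigma$
is nonzero at some elements of $\Df_\Gamma(\Qq)$. Fix formulas
defining them, and let $p\ge|\Gamma|$ bound the total number of their
variables, counting bound variables and those standing for parameters.
Choose $\Delta\supseteq\Gamma$ with $d:=|\Delta|\ge p+10$.

Suppose $\tau(\bar x)\ne0$ in $\Df_\Delta(\Qq)$, and take
$s\in\tau(\bar x)$. Let $F$ contain the parameters of $\bar x$ and the
entries of $s$. By Lemma~\ref{see}, for one of the terms $\mu$ listed
there the section $\mu(\bar x)[s,\Gamma]$ is not blind. Hence
$\mu(\bar x)$ is not blind. It is fixed by a cylindrification, so it
is the cylinder over a $(d-1)$-ary relation. Repeated use of
Lemma~\ref{lower} gives a $9$-ary relation $y$ that is not blind. Each
step uses a $d$-formula, so by Lemma~\ref{term} a cylinder over $y$ is
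the value of a $\Delta$-term at $\bar x$.

Substitute the definition of $\prec$ from Lemma~\ref{order} for $<$ in
the formulas fixed above, with nine new variables for its parameters.
We get $d$-formulas in $y$, hence $\Delta$-terms $\bar t(\bar x)$. At
a point that stores all the parameters in $\Delta-\Gamma$, their
$\Gamma$-sections are a copy of the elements at which $\sigma$ is
nonzero. Thus $\sigma(\bar t(\bar x))\ne0$.

At each stage there were only finitely many choices, since up to
equivalence there are finitely many quantifier-free formulas in one
relation symbol and $d$ variables. So $\bar t$ belongs to a finite set
that depends on neither $\bar x$ nor $F$. Summing over this set, we
see that
\[ \tau(\bar x)\le\textstyle\sum_{\bar t}
   c_{(\Delta)}\sigma(\bar t(\bar x)) \]
is valid in $\Df_\Delta(\Qq)$, hence in $\V(\Qq)$. So a member of
$\V(\Qq)$ that satisfies $\sigma=0$ also satisfies $\tau=0$.

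Consequently every proper subvariety of $\V(\Qq)$ is contained in the
atom $\M$. Finally $\V(\Qq)\ne\M$. Indeed, a $3$-sentence true of $<$
says that a relation is a nonempty strict partial order with no
maximal element in its field. Such an order has an infinite chain, so
it is not definable with parameters in a pure set. Lemmas~\ref{term}
and \ref{sec}(i) give an equation separating the two varieties.\QED

Following \cite{AN}, an algebra is \emph{inductive} if it satisfies an
equation $e(\bar x)$ whenever it satisfies $e(c_i\bar x)$ for an index
$i$ not occurring in $e$. By \cite[Thm.4.5(ii)]{AN}, these are exactly
the algebras having the same equational theory as some member of
$\Lf_\a$. An algebra is \emph{minimal} if it has no proper subalgebra.

\begin{cor}{\rm(Answer to the question in \cite[Remark 4.3(i)]{AN})}
All members of $\V(\Qq)$ are inductive, although $\V(\Qq)$ is not
generated by minimal algebras.
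\end{cor}

\Pf Each member generates one of the three varieties in
Theorem~\ref{three}, and each of these is generated by a single member
of $\Lf_\a$. The minimal algebras in $\iCs_\a$ lie in $\M$.\QED

\begin{rem}{\rm
The variety of $\langle\mathbb Q,<\rangle$ has $2^{|\a|}$
subvarieties by Theorem~\ref{down}, and adding infinitely many
isolated points brings the number down to three. So the hypothesis on
twins cannot be omitted. While Theorem~\ref{main} settles the degree
of every variety, we have not determined the number of subvarieties of
$\V(\Mm)$ for every model $\Mm$ that violates this hypothesis.}
\end{rem}

\end{document}
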